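\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{propABC}[thmABC]{Proposition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cl}{cl}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
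\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\an}{\mathrm{an}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Existence implies approximation for zero-cycles]{Existence implies approximation for zero-cycles over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two local-global conjectures for zero-cycles over a number field are equivalent. If the Brauer--Manin obstruction is the only obstruction to the existence of a zero-cycle of degree one on smooth projective threefolds, then the conjectural exact sequence $(E)$ of Colliot-Th\'el\`ene, Sansuc, Kato and Saito holds for all smooth projective varieties. The main step is local: we construct open families of complete intersections whose closed points all have a prescribed class modulo $n$ in the Chow group of the ambient variety.
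\end{abstract}

\maketitle

\section{Introduction}

Conjectures of Colliot-Th\'el\`ene and Sansuc \cite{CTS81}, Kato and Saito \cite{KS86}, and Colliot-Th\'el\`ene \cite{CT95} predict that the Brauer group governs the local-global behaviour of zero-cycles on every smooth projective variety $X$ over a number field $k$. Conjecture $(E_1)$ concerns \emph{existence}: if $X$ has local zero-cycles of degree one which are orthogonal to $\Br(X)$, then it has a global zero-cycle of degree one. Conjecture $(E)$ concerns \emph{approximation}: every family of local zero-cycles orthogonal to $\Br(X)$, of any degree, comes from the completed global Chow group. It is known that $(E)$ implies $(E_1)$ \cite[Remarques 1.1]{Wit12}. Both hold for curves whose Jacobian has finite Tate--Shafarevich group \cite{Sai89}, and for many homogeneous spaces and fibrations \cite{Lia13,HW16}, but they are open in general.

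In this paper, we show that the two conjectures are equivalent, by turning any counterexample to $(E)$ into a threefold which violates $(E_1)$. Call a variety \emph{nice} if it is smooth, projective and geometrically integral.

\begin{thmABC}[{Theorem \ref{thm:main}}]\label{thmA}
Let $k$ be a number field. If $(E_1)$ holds for every nice threefold over $k$, then $(E)$ holds for every nice variety over $k$.
\end{thmABC}

These are Conjectures 4.1 and 4.2 in Colliot-Th\'el\`ene's list of problems \cite{CT22}. He asks there whether $(E_1)$ in dimension three implies $(E_1)$ in higher dimension. Theorem \ref{thmA} shows that it implies the whole of $(E)$. The threefolds come from the following unconditional statement, in which $X_v = X \otimes_k k_v$.

\begin{thmABC}[{Theorem \ref{thm:threefold}}]\label{thmB}
Let $X$ be a nice variety over a number field $k$, and let $(x_v)$ be an adelic point orthogonal to $\Br(X)$. Let $S$ be a finite set of places and let $n \geq 1$. Then there is a nice threefold $Y$ with a morphism $f \colon Y \to X$ such that:
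\begin{enumerate}
\item $Y$ has a family of local zero-cycles of degree one orthogonal to $\Br(Y)$;
\item for $v \in S$, every zero-cycle $y$ on $Y_v$ satisfies $f_*y = \deg(y)[x_v]$ in $\CH_0(X_v)/n$.
\end{enumerate}
\end{thmABC}

For rational points, failures of approximation have been used to build failures of the Hasse principle, for example in \cite{Poo10,CTPS16}. Two new difficulties arise for zero-cycles. They involve points over all finite extensions of $k_v$, and these points cannot be confined to a small neighbourhood of $x_v$. Moreover, the Brauer group does not in general detect classes in $\CH_0(X_v)/n$ \cite{PS95}, so it is not enough to prescribe the values of Brauer classes. Our main tool deals with both.

\begin{propABC}[{see Proposition \ref{prop:local}}]\label{propC}
Let $P$ be a nice variety of dimension $m \geq 7$ over a $p$-adic field or over $\bR$, with a projective embedding. Let $x$ be a rational point of $P$ and let $n \geq 1$. For suitable $e$, there is a non-empty open set, in the analytic topology, of $(m-3)$-tuples of forms of degree $e$ such that every closed point $Q$ of their zero locus in $P$ satisfies $[Q] = \deg(Q)[x]$ in $\CH_0(P)/n$.
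\end{propABC}

The forms in question are perturbations of norms from a finite cover of $P$, and a dimension count in the style of the Godeaux--Serre construction \cite{Ser58} makes all zeros of these norms lift to the cover. To pass from adelic points to adelic zero-cycles we use a recent theorem of Cao and Zhou \cite{CZ26} on symmetric powers. It is not needed for Theorem \ref{thmB} or Proposition \ref{propC}.

\subsection{Notation and Conventions}
Throughout, $k$ is a number field. A \emph{local field} is either $\bR$ or a finite extension of $\bQ_p$. The residue field of a point $Q$ is $\kappa(Q)$. For an abelian group $M$, we write $M/n = M/nM$ and $\widehat{M} = \varprojlim_n M/n$. For a non-empty finite set $\Sigma$ of primes, $M\{\Sigma\}$ is the $\Sigma$-primary torsion subgroup of $M$, and $\bZ_\Sigma = \prod_{\ell \in \Sigma} \bZ_\ell$. Cohomology is \'etale.

We freely use two standard facts about a nice variety of positive dimension in characteristic zero. Any finite set of closed points lies on a nice curve \cite{KA79}, and the closed points of any dense open subset generate $\CH_0$.

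\section{Background on the Local-Global Conjectures}

We recall the conjectures in the form given in \cite[\S 1.1]{Wit12}, where the formulation of $(E)$ follows van Hamel \cite{vH03}.

Let $X$ be a nice variety over $k$. For a finite place $v$, put $\CH'_0(X_v) = \CH_0(X_v)$. For an archimedean place $v$, let $\CH'_0(X_v)$ be the quotient of $\CH_0(X_v)$ by the norms from $X \otimes_k \overline{k}_v$. This is a finite group killed by $2$, and it vanishes if $v$ is complex. Evaluation, corestriction and the local invariants define the Brauer--Manin pairing
\[ \prod_v \widehat{\CH'_0(X_v)} \times \Br(X) \to \bQ/\bZ. \]
Global zero-cycles are orthogonal to $\Br(X)$.

\begin{conjecture}[$E_1$]
If there are zero-cycles $z_v$ of degree one on $X_v$ such that $(z_v)$ is orthogonal to $\Br(X)$, then $X$ has a zero-cycle of degree one.
\end{conjecture}

\begin{conjecture}[$E$]
The following complex is exact:
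\[ \widehat{\CH_0(X)} \to \prod_v \widehat{\CH'_0(X_v)} \to \Hom(\Br(X),\bQ/\bZ). \]
\end{conjecture}

\subsection{Zero-Cycles over Local Fields}
Let $P$ be a nice variety over a local field $K$. For every finite extension $L/K$ and every $n \geq 1$, the map $P(L) \to \CH_0(P_L)/n$ is locally constant \cite[Lemme 1.8]{Wit12}. The same therefore holds for its composite with the push-forward to $\CH_0(P)/n$. We refer to this as \emph{local constancy}.

\begin{definition}
For a non-empty finite set $\Sigma$ of primes, let $M_\Sigma(P)$ be the image of the map
\[ \CH_0(P) \otimes \bZ_\Sigma \to \Hom(\Br(P)\{\Sigma\},\bQ/\bZ) \]
given by the local pairing.
\end{definition}

For each prime $\ell$, the group $\Br(P)[\ell]$ is a quotient of the finite group $H^2(P,\mu_\ell)$. Hence the target of this map is a finitely generated $\bZ_\Sigma$-module, and $M_\Sigma(P)$ is a finitely generated closed submodule. In particular, every element of the $\Sigma$-adic completion of $\CH_0(P)$ has a class in $M_\Sigma(P)$. A constant class $\alpha \in \Br(K)$ pairs with $z$ to $\deg(z)\inv(\alpha)$. The class of $z$ in $M_\Sigma(P)$ thus determines $\deg(z) \in \bZ_\Sigma$ if $K$ is $p$-adic, and determines $\deg(z)$ modulo $2\bZ_\Sigma$ if $K = \bR$.

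\begin{theorem}[Kato--Saito, Saito--Sato]\label{thm:good}
Let $K$ be a $p$-adic field, and let $\cP$ be a smooth projective $\Oc_K$-scheme with geometrically connected fibers of dimension $m$. Denote its generic and special fibers by $P$ and $P_0$, and let $r$ be prime to $p$. Then specialization and reciprocity give isomorphisms of finite groups
\[ \CH_0(P)/r \cong \CH_0(P_0)/r \cong \pi_1^{\mathrm{ab}}(P_0)/r, \]
and the cycle class map $\CH_0(P)/r \to H^{2m}(P,\mu_r^{\otimes m})$ is injective.
\end{theorem}

The first isomorphism is due to \cite{SS10} (see also \cite[\S 1]{KEW16}), and the second to \cite{KS83}. The injectivity follows from them. Indeed, duality and proper base change identify $\pi_1^{\mathrm{ab}}(P_0)/r$ with $H^{2m}(\cP,\mu_r^{\otimes m})$, and this group injects into $H^{2m}(P,\mu_r^{\otimes m})$ because cup product with a uniformizer splits the localization sequence.

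\begin{definition}
A locally closed subscheme $Z$ of a nice variety $P_0$ is \emph{full} if it is smooth of positive dimension and its inverse image in every connected finite \'etale cover of $P_0$ is connected.
\end{definition}

On an irreducible projective variety of dimension greater than $c$, an intersection of $c$ ample divisors is connected \cite{FH79}. Consequently, a smooth dense open subset of a normal complete intersection of positive dimension in $P_0$ is full.

\begin{lemma}\label{lem:full}
In the situation of Theorem \ref{thm:good}, let $\cZ \subset \cP$ be a locally closed subscheme which is smooth over $\Oc_K$ and whose special fiber $Z_0$ is full. Then the closed points of $\cZ_K$ generate $\CH_0(P)/r$.
\end{lemma}

\begin{proof}
The group $\pi_1(Z_0)$ surjects onto $\pi_1^{\mathrm{ab}}(P_0)/r$. By Chebotarev's theorem, the latter is generated by Frobenius elements of closed points of $Z_0$. By Hensel's lemma, each such point is the specialization of a closed point of $\cZ_K$ of the same degree. We conclude by Theorem \ref{thm:good}.
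\end{proof}

The next lemma replaces $\Sigma$-adic cycles by integral ones.

\begin{lemma}\label{lem:integral}
Let $Y$ be a nice variety over $k$, and let $h$ be a zero-cycle of non-zero degree on $Y$. Let $N$ be an integer such that $N/\deg(h) \in \bZ_\ell$ for all $\ell \notin \Sigma$. For each place $v$, let $C_v \subset Y_v$ be a nice curve containing the support of $h$, and let $\xi_v \in \CH_0(C_v) \otimes \bZ_\Sigma$. Assume that $\deg(\xi_v) = N$ for finite $v$, and that $\deg(\xi_v) \equiv N \bmod 2\bZ_\Sigma$ for real $v$.

Then there are classes $y_v \in \CH_0(C_v)$ of degree $N$ such that $y_v$ and $\xi_v$ have the same image in the $\Sigma$-adic completion of $\CH'_0(Y_v)$, and such that $(y_v)$ is orthogonal to $\Br(Y)\{\ell\}$ for all $\ell \notin \Sigma$. In particular, if $(\xi_v)$ is orthogonal to $\Br(Y)\{\Sigma\}$, then $(y_v)$ is orthogonal to $\Br(Y)$.
\end{lemma}

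\begin{proof}
Let $\eta_v \in \CH_0(C_v) \otimes \widehat{\bZ}$ be the element which equals $\xi_v$ at the primes in $\Sigma$ and $(N/\deg(h))h$ at the other primes. As $h$ is global, it suffices to find $y_v$ of degree $N$ with the same image as $\eta_v$ in $\widehat{\CH'_0(Y_v)}$.

If $v$ is finite, the image of $\CH_0(C_v)$ in its completion consists exactly of the elements whose degree lies in $\bZ$ \cite[Rappel 1.2]{Wit12}, and $\eta_v$ has degree $N$. If $v$ is real, choose an integral cycle congruent to $\eta_v$ modulo $2$. Its degree has the parity of $N$, and becomes $N$ after adding a multiple of a complex point. If $v$ is complex, any cycle of degree $N$ will do.
\end{proof}

\subsection{Symmetric Powers}\label{sec:sym}
Let $X$ be a nice variety over $k$ and let $N \geq 1$. Let $T \to \Sym^N X$ be a projective resolution of singularities which is an isomorphism over the open subset $T^\circ$ of reduced cycles. The closure in $T \times X$ of the universal cycle over $T^\circ$ defines homomorphisms
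\[ \Gamma_* \colon \CH_0(T_L) \to \CH_0(X_L) \]
for all extensions $L/k$. They commute with extension of scalars, and send a point of $T^\circ(L)$ to the cycle it parameterizes.

\begin{theorem}[{Cao--Zhou \cite[Corollary 1.5]{CZ26}}]\label{thm:CZ}
An adelic point $(t_v)$ of $T$ is orthogonal to $\Br(T)$ if and only if the corresponding family of effective zero-cycles on $X$ is orthogonal to $\Br(X)$.
\end{theorem}

\section{Complete Intersections with Constant Cycle Class}

For a nice variety $P$ of dimension $m \geq 7$ with a fixed projective embedding, we put $c = m-3$ and let $\cF_e$ be the affine space of $c$-tuples $F = (F_1,\dots,F_c)$ of forms of degree $e$. We write $Y_F \subset P$ for the zero scheme of $F$, and $Y_F^\circ \subset Y_F$ for the open subset on which the differentials of $F_1,\dots,F_c$ along $P$ are linearly independent.

\begin{proposition}\label{prop:local}
Let $P$ be a nice variety of dimension $m \geq 7$ over a local field $K$, with a projective embedding. Let $x \in P(K)$ and $n \geq 1$. There is an integer $\delta \geq 1$, equal to $1$ if $n = 1$, with the following property. For every non-empty finite set $\Sigma$ of primes and every sufficiently large multiple $e$ of $\delta$, there is a non-empty open subset $\Omega \subset \cF_e(K)$ such that for all $F \in \Omega$:
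\begin{enumerate}
\item every closed point $Q$ of $Y_F$ satisfies $[Q] = \deg(Q)[x]$ in $\CH_0(P)/n$;
\item the class of $x$ in $M_\Sigma(P)$ is a $\bZ_\Sigma$-linear combination of closed points of $Y_F^\circ$.
\end{enumerate}
\end{proposition}

Condition (2) will later rule out a Brauer--Manin obstruction. We keep $P$, $x$ and $n$ fixed for the remainder of this section.

\subsection{Preliminaries on Division Covers}
We first make the class of a point constant modulo $n$ on \'etale covers. As in Suslin's rigidity argument \cite{Sus83}, this is done by dividing by $n$ on Jacobians.

\begin{lemma}\label{lem:division}
There are a point $x' \in P(K) \setminus \{x\}$, finitely many open subsets $V_i$ containing $x$ whose union is $P \setminus \{x'\}$, and finite \'etale surjections $U_i \to V_i$, such that:
\begin{enumerate}
\item each $U_i$ has a $K$-point above $x$;
\item if $L/K$ is finite and $a \in V_i(L)$ lifts to $U_i(L)$, then $[a]-[x] \in n\CH_0(P_L)$.
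\end{enumerate}
If $n = 1$, one can take $U_i = V_i$.
\end{lemma}

\begin{proof}
Choose $m-1$ quadrics through $x$ which cut $P$ transversally in a curve $C$, and let $J$ be the Jacobian of $C$. The subgroup $nJ(K)$ is open in $J(K)$, so there is a point $x' \neq x$ in $C(K)$ with $[x]-[x'] \in nJ(K)$.

Let $\mathscr{E}$ be the vector bundle on $P \setminus \{x'\}$ whose fiber at $a$ is the space of quadratic forms vanishing at $a$ and $x'$. Given a closed point $a \neq x'$, choose an affine open subset $V \subset P \setminus \{x'\}$ containing $a$ and $x$. By Bertini's theorem, $m-1$ general elements of the fiber of $\mathscr{E}$ at $a$ cut $P_{\kappa(a)}$ transversally. As $V$ is affine, we can find $m-1$ sections of $\mathscr{E}$ over $V$ whose values at $a$ have this property and whose values at $x$ are the equations of $C$. After shrinking $V$ around $a$ and $x$, these sections define a smooth projective relative curve $\mathscr{C} \subset P \times V$ over $V$ with geometrically connected fibers. It contains the diagonal section $\Delta$ and the constant section $x'$.

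Let $U \to V$ be the pull-back of multiplication by $n$ on the relative Jacobian of $\mathscr{C}/V$ along the section $[\Delta]-[x']$. It is finite \'etale and surjective, and it satisfies (1) by the choice of $x'$. Suppose that $b \in V(L)$ lifts to $U(L)$. The curve $\mathscr{C}_b \subset P_L$ has the rational point $x'$, so the $L$-points of its Jacobian are classes of zero-cycles. Hence $[b]-[x'] \in n\CH_0(P_L)$. Since the same holds for $[x]-[x']$, we obtain (2). Finitely many of the sets $V$ cover $P \setminus \{x'\}$.
\end{proof}

\begin{lemma}\label{lem:cover}
There is a finite surjection $\pi \colon W \to P$, with $W$ normal and integral, such that $\pi$ is \'etale over $\bigcap_i V_i$, there is a $K$-point $w_0$ of $W$ above $x$, and each map $\pi^{-1}(V_i) \to V_i$ factors through $U_i$. If $n = 1$, one can take $W = P$.
\end{lemma}

\begin{proof}
The fiber product of the $U_i$ over $\bigcap_i V_i$ has a $K$-point above $x$. Let $W$ be the normalization of $P$ in the function field of the connected component containing this point. The rational map $\pi^{-1}(V_i) \dashrightarrow U_i$ is a morphism because $W$ is normal and $U_i$ is finite over $V_i$.
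\end{proof}

We will prove Proposition \ref{prop:local} with $\delta = \deg(\pi)$. Call a closed point $w$ of $W$ \emph{simple} if it lies above $\bigcap_i V_i$ and $\kappa(w) = \kappa(\pi(w))$.

\begin{lemma}\label{lem:index}
The points $\pi(w)$, for $w$ simple, generate a $\bZ_\Sigma$-submodule $M'$ of finite index in $M = M_\Sigma(P)$.
\end{lemma}

\begin{proof}
Let $r$ be the product of the primes in $\Sigma$, and let $b \geq 1$. Let $Q$ be a closed point of $\bigcap_i V_i$, let $w$ be a point of $W$ above $Q$, and put $L = \kappa(w)$. The map $W(L) \to P(L)$ is a local homeomorphism at $w$. The subsets $P(L')$, for the finitely many fields $K \subseteq L' \subsetneq L$, are closed and nowhere dense in $P(L)$. So there are points $w' \in W(L)$ arbitrarily close to $w$ whose image in $P$ has residue field $L$. Such a point is simple, and by local constancy we may assume that
\[ [\pi(w')] = [L:\kappa(Q)]\,[Q] \quad \text{in } \CH_0(P)/r^b. \]
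As $[L:\kappa(Q)] \leq \delta$, we get $\delta!\,M \subseteq M' + r^bM$. This holds for all $b$, and $M'$ is closed, so $\delta!\,M \subseteq M'$.
\end{proof}

\subsection{Complete Intersections of Norms}
The following lemma is the central point of the argument.

\begin{lemma}\label{lem:norms}
Let $w_0,\dots,w_s$ be simple points with distinct images $Q_0,\dots,Q_s$. For every sufficiently large multiple $e$ of $\delta$, there is an $F \in \cF_e(K)$ such that:
\begin{enumerate}
\item the points $Q_0,\dots,Q_s$ lie on $Y_F^\circ$;
\item every point $Q$ of the scheme $Y_F$, closed or not, lifts to a $\kappa(Q)$-point of some $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e = a\delta$, and let $\mathscr{I}$ be the ideal sheaf of $\{w_0,\dots,w_s\}$. The line bundle $\pi^*\Oc(1)$ is ample. For large $a$, the sheaf $\mathscr{I} \otimes \pi^*\Oc(a)$ is therefore the tensor product of a globally generated sheaf and a very ample line bundle. Its space of sections $\Theta$ then generates it, and any two distinct geometric points of $W \setminus \{w_0,\dots,w_s\}$ impose independent conditions on $\Theta$. We claim that a general element $(\sigma_1,\dots,\sigma_c)$ of $\Theta^c$ has the following properties.
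\begin{enumerate}
\item[(a)] The only zeros of each $\sigma_j$ above $\{x',Q_0,\dots,Q_s\}$ are $w_0,\dots,w_s$.
\item[(b)] The differentials of $\sigma_1,\dots,\sigma_c$ are linearly independent at each $w_i$.
\item[(c)] There is no geometric point of $P \setminus \{Q_0,\dots,Q_s\}$ above which every $\sigma_j$ has at least two distinct zeros.
\end{enumerate}
Properties (a) and (b) follow from global generation. For (c), consider the tuples $(u_1,u_1',\dots,u_c,u_c')$ of geometric points of $W$ which lie above a common point of $P \setminus \{Q_0,\dots,Q_s\}$ and satisfy $u_j \neq u_j'$ for all $j$. As $\pi$ is finite, they form a variety of dimension at most $m$. For each tuple, the equations $\sigma_j(u_j) = \sigma_j(u_j') = 0$ define a subspace of codimension $2c$ in $\Theta^c$. Since $2c = 2m-6 > m$, the union of these subspaces is not Zariski dense. This proves the claim, and we fix such an element over the infinite field $K$.

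Because $P$ is normal, there is a norm map from sections of $\pi^*\Oc(a)$ to sections of $\Oc_P(e)$ \cite[Tag 0BCX]{Stacks}. For large $e$, the norm of $\sigma_j$ is the restriction of a form $F_j$. Over the Henselization of $P$ at $Q_i$, the scheme $W$ is the disjoint union of a piece through $w_i$, which maps isomorphically to the base, and of pieces on which $\sigma_j$ is a unit by (a). There $F_j$ equals $\sigma_j$ up to a unit, so (b) gives (1).

Now let $Q$ be a point of $Y_F$. The norm of a unit is a unit, so every $\sigma_j$ has a zero in the geometric fiber of $\pi$ above $Q$. In particular $Q \neq x'$, by (a). Moreover, some $\sigma_j$ has exactly one zero in this fiber. This follows from (a) if $Q$ is one of the $Q_i$, and from (c) otherwise. This unique zero is Galois invariant, hence is a $\kappa(Q)$-point of $W$. Lemma \ref{lem:cover} gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
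Let $r$ be the product of the primes in $\Sigma$. With the notation of Lemma \ref{lem:index}, choose $b$ such that $r^bM \subseteq rM'$. Choose simple points $w_0,\dots,w_s$ whose images $Q_0 = x,Q_1,\dots,Q_s$ are distinct and generate $M'$. Let $F$ be given by Lemma \ref{lem:norms}. We show that every $F'$ close enough to $F$ satisfies (1) and (2).

By the implicit function theorem, $Y_{F'}^\circ$ has a $\kappa(Q_i)$-point close to $Q_i$. By local constancy, the push-forward of this point to $P$ is congruent to $[Q_i]$ modulo $r^b$. Its class in $M$ therefore lies in $[Q_i] + rM'$. By Nakayama's lemma these classes generate $M'$, which contains $[x]$. This proves (2).

For (1), it suffices to show that every closed point $Q$ of $Y_{F'}$ lifts to a $\kappa(Q)$-point of $U = \coprod_i U_i$. Indeed, one then applies Lemma \ref{lem:division}(2) with $L = \kappa(Q)$ and pushes forward to $P$.

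Suppose that $K$ is $p$-adic, and let $P^{\an}$ be the Berkovich analytification of $P$, a compact space. Let $R$ be the set of $y \in P^{\an}$ such that the induced point of $P$ with values in the completed residue field $\mathscr{H}(y)$ lifts to $U$. An \'etale morphism of analytic spaces is a local isomorphism at any point where it induces an isomorphism of completed residue fields \cite[Theorem 3.4.1]{Ber93}. Hence $R$ is open. It contains $Y_F^{\an}$ by Lemma \ref{lem:norms}(2). If $X_i$ denote the homogeneous coordinates, the continuous function
\[ y \mapsto \frac{\max_j |F_j(y)|}{\max_i |X_i(y)|^e} \]
is thus bounded below by some $\varepsilon > 0$ on the compact set $P^{\an} \setminus R$. If all coefficients of $F'-F$ have absolute value less than $\varepsilon$, it follows that $Y_{F'}^{\an} \subseteq R$. For a closed point $Q$ we have $\mathscr{H}(Q) = \kappa(Q)$, so $Q$ lifts as required.

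If $K = \bR$, the same argument applies to the compact space $P(\bR) \amalg P(\bC)$, with $R$ the open image of $U(\bR) \amalg U(\bC)$.
\end{proof}

\section{From Existence to Approximation}

We now globalize Proposition \ref{prop:local}, and apply the result to symmetric powers.

\subsection{Threefolds Associated to an Adelic Point}

\begin{theorem}\label{thm:threefold}
Let $X$ be a nice variety over $k$, and let $(x_v)$ be an adelic point orthogonal to $\Br(X)$. Let $S$ be a finite set of places and let $n \geq 1$. Then there is a nice threefold $Y$ over $k$ with a morphism $f \colon Y \to X$ such that:
\begin{enumerate}
\item $Y$ has a family of local zero-cycles of degree one orthogonal to $\Br(Y)$;
\item for $v \in S$, every zero-cycle $y$ on $Y_v$ satisfies $f_*y = \deg(y)[x_v]$ in $\CH_0(X_v)/n$.
\end{enumerate}
\end{theorem}

We need two lemmas on complete intersections. The first is a standard Lefschetz theorem; compare \cite[Appendix A]{PV04}.

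\begin{lemma}\label{lem:lefschetz}
Let $P$ be a nice variety of dimension $m \geq 7$ over $k$, and let $F \in \cF_e(k)$ satisfy $Y_F = Y_F^\circ$. Then $Y_F$ is a nice threefold, and $\Br(P) \to \Br(Y_F)$ is surjective.
\end{lemma}

\begin{proof}
Let $j \colon P \setminus Y_F \to P$ be the inclusion, and let $n \geq 1$. The scheme $P \setminus Y_F$ is a union of $c$ affine open subsets. By Artin vanishing, its geometric cohomology with coefficients in $\bZ/n$ vanishes in degrees greater than $m+c-1$. By Poincar\'e duality, $H^i(P_{\overline{k}},j_!\mu_n) = 0$ for $i \leq m-c = 3$. In particular $Y_F$ is geometrically connected. The Hochschild--Serre spectral sequence gives $H^3(P,j_!\mu_n) = 0$, so $H^2(P,\mu_n) \to H^2(Y_F,\mu_n)$ is surjective. We conclude by the Kummer sequence.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $P$ be a nice variety of dimension $m \geq 7$ over any field. Let $\cB \subset \bP(\cF_e)$ be the closed set of those $F$ for which $Y_F \setminus Y_F^\circ$ has positive dimension. Then $\cB$ has codimension at least two, and $Y_F^\circ$ is full for $F \notin \cB$.
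\end{lemma}

\begin{proof}
For a given geometric point $y$ of $P$, the condition $y \in Y_F \setminus Y_F^\circ$ has codimension $c + (m-c+1) = m+1$ in $\bP(\cF_e)$. The variety of such pairs $(y,F)$ therefore has dimension $\dim \bP(\cF_e) - 1$. Its fibers over $\cB$ have positive dimension, which proves the first claim.

Every component of $Y_F$ has dimension at least three. If $F \notin \cB$, then $Y_F^\circ$ is therefore dense in $Y_F$, and $Y_F$ is a complete intersection of dimension three with isolated singularities. Hence $Y_F$ is normal, and $Y_F^\circ$ is full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
Put $P = X \times \bP^7$ and fix a projective embedding. Using a rational point of $\bP^7$, we view $(x_v)$ as an adelic point of $P$, which is orthogonal to $\Br(P)$ by functoriality. It suffices to prove the theorem for $P$, and we will take $f$ to be the inclusion of some $Y_F$. Complex places impose no condition, since the group of zero-cycles of degree zero modulo rational equivalence is divisible over $\bC$.

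\emph{Step 1: local conditions.}
For each non-complex $v \in S$, let $\delta_v$ be the integer which Proposition \ref{prop:local} attaches to $(P_v,x_v,n)$. Let $\Sigma$ be the set of primes dividing $2\deg(P)\prod_v \delta_v$, and let $r$ be their product. Choose linear forms $\lambda_1,\dots,\lambda_c$ which cut $P$ transversally in a threefold $\Lambda$, and a linear form $\lambda_0$ which does not vanish identically on $\Lambda$.

Let $S'$ be a finite set of places containing $S$, the archimedean places and the places dividing $r$. We take $S'$ so large that the closure $\cP$ of $P$ in projective space over $\Oc_{k,S'}$ is smooth with geometrically connected fibers, and that the $\lambda_i$ are $S'$-integral and keep the above properties on every fiber.

Let $e$ be a large power of $r$. For each non-complex $v \in S'$, Proposition \ref{prop:local} provides a non-empty open set $\Omega_v \subset \bP(\cF_e)(k_v)$. Here we apply it with the integer $n$ if $v \in S$, and with the integer $1$ if $v \in S' \setminus S$.

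For $v \notin S'$, let $\Omega_v$ be the set of $F \in \bP(\cF_e)(k_v)$ such that the closed points of $Y_F^\circ$ generate $\CH_0(P_v)/r$. This group is finite, so $\Omega_v$ is open by the implicit function theorem and local constancy. By Lemma \ref{lem:full} and the Jacobian criterion,
\begin{equation}\label{eq:reduction}
F \in \Omega_v \text{ whenever the reduction } \overline{F} \text{ of } F \text{ is such that } Y_{\overline{F}}^\circ \text{ is full.}
\end{equation}
Put $F^0 = (\lambda_1\lambda_0^{e-1},\dots,\lambda_c\lambda_0^{e-1})$. On every fiber of $\cP$ we have $Y_{F^0}^\circ = \Lambda \setminus \{\lambda_0 = 0\}$, which is full. In particular, $F^0 \in \Omega_v$ for all $v \notin S'$.

\emph{Step 2: a global member.}
Let $\cB \subset \bP(\cF_e)_{\Oc_{k,S'}}$ be the closed subset whose fibers are the sets of Lemma \ref{lem:codim}. By that lemma, the lines joining $F^0$ to the other points of $\cB_k$ sweep out a subset which is not Zariski dense. By weak approximation, there is an $F^1 \in \bP(\cF_e)(k)$ outside this subset which lies in $\Omega_v$ for all non-complex $v \in S'$ and satisfies $Y_{F^1} = Y_{F^1}^\circ$. Let $\cL$ be the line through $F^0$ and $F^1$. It meets $\cB_k$ at most in $F^0$.

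For almost all $v$, the reduction of $\cL$ meets $\cB$ at most in the reduction of $F^0$. For these $v$ we have $\cL(k_v) \subseteq \Omega_v$, by Lemma \ref{lem:codim} and \eqref{eq:reduction}. For each of the finitely many other non-complex places, $\cL(k_v) \cap \Omega_v$ is open and contains $F^0$ or $F^1$. Weak approximation on $\cL$ now gives an $F \in \cL(k)$ which lies in every $\Omega_v$ and satisfies $Y_F = Y_F^\circ$. Put $Y = Y_F$. It is a nice threefold by Lemma \ref{lem:lefschetz}, and it satisfies (2) by Proposition \ref{prop:local}(1).

\emph{Step 3: the Brauer--Manin condition.}
For every non-complex place $v$, there is a $\bZ_\Sigma$-linear combination $\xi_v$ of closed points of $Y_v$ which has the same class as $x_v$ in $M_\Sigma(P_v)$. This follows from Proposition \ref{prop:local}(2) if $v \in S'$, and from Nakayama's lemma if $v \notin S'$. Then $\deg(\xi_v) = 1$ if $v$ is finite, and $\deg(\xi_v) \equiv 1 \bmod 2\bZ_\Sigma$ if $v$ is real. For complex $v$, put $\xi_v = 0$. The family $(\xi_v)$ is orthogonal to $\Br(P)\{\Sigma\}$, hence to $\Br(Y)\{\Sigma\}$ by Lemma \ref{lem:lefschetz}.

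A zero-dimensional linear section $h$ of $Y$ has degree $e^c\deg(P)$, all of whose prime factors lie in $\Sigma$. Choose nice curves $C_v \subset Y_v$ containing the supports of $\xi_v$ and $h$. Lemma \ref{lem:integral}, with $N = 1$, gives (1).
\end{proof}

\subsection{The Equivalence of the Conjectures}

\begin{theorem}\label{thm:main}
If $(E_1)$ holds for every nice threefold over $k$, then $(E)$ holds for every nice variety over $k$.
\end{theorem}

Let $X$ be a nice variety of dimension $m$ over $k$. If $m = 0$, then $(E)$ follows from class field theory \cite[Remarques 1.1(i)]{Wit12}, so we assume $m \geq 1$. The complex in $(E)$ is the product of its $\ell$-adic parts. We therefore fix a prime $\ell$ and put
\[ A_v = \varprojlim_a \CH'_0(X_v)/\ell^a, \qquad A = \prod_v A_v. \]
Note that $A_v/\ell^a = \CH'_0(X_v)/\ell^a$. Let $\cN \subset A$ be the orthogonal of $\Br(X)\{\ell\}$. We must show that $\cN$ is the image of $\varprojlim_a \CH_0(X)/\ell^a$. We begin with approximation at finitely many places.

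\begin{lemma}\label{lem:approx}
Assume that $(E_1)$ holds for every nice threefold over $k$. Let $z \in \cN$, let $S$ be a finite set of places, and let $n$ be a power of $\ell$. Then there is a $\gamma \in \CH_0(X)$ such that $z_v - \gamma \in nA_v$ for all $v \in S$.
\end{lemma}

\begin{proof}
Let $C \subset X$ be a nice curve obtained as a transversal linear section, and let $h$ be a closed point of $C$. By Lemma \ref{lem:full}, we may enlarge $S$ so that it contains the archimedean places and so that $\CH_0(C \otimes_k k_v) \to \CH_0(X_v)/\ell$ is surjective for $v \notin S$.

For each $v$ we choose a nice curve $C_v \subset X_v$ through $h$, and an element $\xi_v \in \CH_0(C_v) \otimes \bZ_\ell$ which pairs with $\Br(X_v)\{\ell\}$ in the same way as $z_v$. For $v \notin S$, Nakayama's lemma applied to $M_{\{\ell\}}(X_v)$ allows us to take $C_v = C \otimes_k k_v$. For $v \in S$, write $z_v = z'_v + nz''_v$, where $z'_v$ is a zero-cycle and $z''_v \in A_v$. Choose a $\bZ_\ell$-linear combination $\xi''_v$ of closed points which pairs in the same way as $z''_v$, and put $\xi_v = z'_v + n\xi''_v$. Let $C_v$ be a nice curve containing the supports of $\xi_v$ and $h$. Note that $z_v - \xi_v \in nA_v$ for $v \in S$, and that the genera of all the $C_v$ are bounded by some $g$.

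The family $(\xi_v)$ is orthogonal to $\Br(k)\{\ell\}$. By the exact sequence
\[ \Br(k) \to \bigoplus_v \Br(k_v) \to \bQ/\bZ \to 0, \]
there is a $d \in \bZ_\ell$ such that $\deg(\xi_v) = d$ for finite $v$ and $\deg(\xi_v) \equiv d \bmod 2\bZ_\ell$ for real $v$. Choose an integer $N \geq 2g+1$ which is divisible by the prime-to-$\ell$ part of $\deg(h)$, and for which $u = (N-d)/\deg(h)$ lies in $\bZ_\ell$. We apply Lemma \ref{lem:integral}, with $\Sigma = \{\ell\}$, to the family $(\xi_v + uh)$. This gives classes $y_v \in \CH_0(C_v)$ of degree $N$ such that $(y_v)$ is orthogonal to $\Br(X)$ and
\[ y_v \equiv z_v + uh \bmod nA_v \qquad \text{for } v \in S. \]

Since $N \geq 2g+1$, the class $y_v$ is very ample on $C_v$, and so is represented by a reduced effective divisor. With the notation of \S\ref{sec:sym}, this divisor is a point $t_v \in T^\circ(k_v)$. By Theorem \ref{thm:CZ}, the adelic point $(t_v)$ is orthogonal to $\Br(T)$. Let $f \colon Y \to T$ be the threefold which Theorem \ref{thm:threefold} attaches to $(t_v)$, $S$ and $n$. By $(E_1)$, there is a zero-cycle $y$ of degree one on $Y$. For $v \in S$ we have $f_*y = [t_v]$ in $\CH_0(T_v)/n$, and hence $\Gamma_*f_*y = y_v$ in $\CH_0(X_v)/n$. We take $\gamma = \Gamma_*f_*y - u'h$, where $u'$ is an integer congruent to $u$ modulo $n$.
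\end{proof}

It remains to pass to the limit over $S$ and $n$. We do so without any finiteness assumption on $\CH_0(X)/n$ or on $\CH_0(X_v)/n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S_0$ be a finite set of places, containing the archimedean places and those above $\ell$, such that $X$ extends to a smooth projective scheme $\cX$ over $\Oc_{k,S_0}$. For finite $v$, put
\[ H_v = \varprojlim_a H^{2m}(X_v,\mu_{\ell^a}^{\otimes m}), \]
and let $\cl_v \colon A_v \to H_v$ be the cycle class map. For archimedean $v$, put $H_v = A_v$ and let $\cl_v$ be the identity. Each $H_v$ is a finitely generated $\bZ_\ell$-module. Put $H = \prod_v H_v$, with the product topology, and let $\cl \colon A \to H$ be the product of the $\cl_v$. The pairing with $\Br(X)\{\ell\}$ factors through cycle classes, so $\ker(\cl) \subseteq \cN$. By Theorem \ref{thm:good}, the map $\cl_v$ is injective for $v \notin S_0$.

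Let $G \subset H$ be the image of $\CH_0(X) \otimes \bZ_\ell$. The class of a closed point of $X$ extends to $\varprojlim_a H^{2m}(\cX,\mu_{\ell^a}^{\otimes m})$. This $\bZ_\ell$-module is finitely generated, because the cohomology groups of $\cX$ with these finite coefficients are finite \cite[II, \S 7]{Mil06}. The archimedean $H_v$ are finite, so $G$ is finitely generated. In particular, $G$ is closed in $H$, and the induced topology on $G$ is the $\ell$-adic one. The subgroups
\[ H(S,n) = \{ (\eta_v) \in H : \eta_v \in nH_v \text{ for all } v \in S \}, \]
for $S$ finite and $n$ a power of $\ell$, form a basis of neighbourhoods of zero in $H$. Lemma \ref{lem:approx} therefore shows that $\cl(\cN) \subseteq G$.

Choose $s \geq 1$ such that $\ell^{s-1}$ kills the torsion subgroup of $H_v$ for all $v \in S_0$. Then choose $S \supseteq S_0$ and a power $n \geq \ell^s$ of $\ell$ such that $G \cap H(S,n) \subseteq \ell^sG$.

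Let $z \in \cN$, and let $\gamma$ be given by Lemma \ref{lem:approx} for these $S$ and $n$. Then $\cl(z-\gamma)$ lies in $G \cap H(S,n)$, so there is a $\gamma' \in \CH_0(X) \otimes \bZ_\ell$ such that
\[ w = z - \gamma - \ell^s\gamma' \in \ker(\cl). \]
For $v \notin S_0$ we have $w_v = 0$. For $v \in S_0$ we can write $w_v = \ell^sa_v$ with $a_v \in A_v$. Then $\cl_v(a_v)$ is torsion, so $\ell^{s-1}a_v \in \ker(\cl_v)$. Thus $w \in \ell\ker(\cl) \subseteq \ell\cN$.

We have shown that every element of $\cN$ is the sum of an element coming from $\CH_0(X) \otimes \bZ_\ell$ and an element of $\ell\cN$. By iteration, we find $\gamma_0,\gamma_1,\ldots \in \CH_0(X) \otimes \bZ_\ell$ such that $z - \sum_{i<a} \ell^i\gamma_i \in \ell^a\cN$ for all $a$. The series $\sum_i \ell^i\gamma_i$ defines an element of $\varprojlim_a \CH_0(X)/\ell^a$. Its image in $A$ is $z$, because $\bigcap_a \ell^aA = 0$.
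\end{proof}

\begin{remark}
For a given $X$, the proof uses $(E_1)$ only for complete intersection threefolds in $T \times \bP^7$, where $T$ runs through resolutions of the symmetric powers of $X$. Even though $(E_1)$ and $(E)$ are equivalent as statements about all nice varieties, we do not claim that $(E_1)$ for $X$ alone implies $(E)$ for $X$.
\end{remark}

\end{document}
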